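\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}_{N,\beta}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathsf{g}}
\newcommand{\f}{\mathsf{f}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Floc}{\tilde{\mathsf F}_N^{\square_\ell}}
\newcommand{\hQ}{\hat Q}
\newcommand{\ep}{\varepsilon}
\newcommand{\indic}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}
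\DeclareMathOperator{\dv}{div}

\title{Local Laws for Super-Coulombic Riesz Gases without Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the local laws of Peilen and Serfaty for the Riesz gas
of exponent $d-2<s<d$ in $\R^d$, down to the microscale, in every dimension and
at every temperature. A rounding argument shows that a typical configuration
almost minimizes the energy among competitors in which particles may be removed
fractionally and replaced by a continuous density. One explicit competitor then
gives a Caccioppoli inequality, which is iterated over scales. The proof uses no
screening, transport, fluctuation estimate or free boundary regularity. It needs
fewer assumptions on the potential, and it also bounds exponential moments of
the local energy.
\end{abstract}

\maketitle

\section{Introduction}

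Fix a dimension $d\ge1$ and an exponent $s$ with $d-2<s<d$. The Riesz gas with
$N$ particles, potential $V$ and inverse temperature $\beta>0$ is the law on
configurations $X=(x_1,\dots,x_N)\in(\R^d)^N$ defined by
\begin{equation}\label{gibbs}
d\PP(X)=\frac1{Z_{N,\beta}}\exp\Big(-\beta N^{-\frac sd}\Big(\frac12\sum_{i\ne j}
\g(x_i-x_j)+N\sum_{i=1}^NV(x_i)\Big)\Big)\,dX,
\end{equation}
where $\g(x)=\frac1s|x|^{-s}$ if $s\neq0$ and $\g(x)=-\log|x|$ if $s=0$. The
values $-1<s\le 0$, which occur when $d=1$, are included. We set
\[
\alpha=\frac{d-s}2\in(0,1),\qquad \gamma=s+1-d=1-2\alpha\in(-1,1).
\]

\subsection{The equilibrium measure}
We take $V$ continuous, with $V+\g\to+\infty$ at infinity. By Frostman's theorem
(see \cite[Chap.~2]{Ser24}), the functional
$\frac12\iint\g(x-x')\,d\mu\,d\mu+\int V\,d\mu$ has a unique minimizer $\mu_V$
among probability measures. Its support $\Sigma$ is compact, and for some
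constant $c_V$ the function $\zeta_V=\g*\mu_V+V-c_V$ satisfies
\begin{equation}\label{EL}
\zeta_V\ge0\ \text{ in }\R^d,\qquad \zeta_V=0\ \text{ in }\Sigma,
\end{equation}
quasi-everywhere. In our setting $\mu_V$ has a bounded density, so $\zeta_V$ is
continuous and \eqref{EL} holds everywhere. For a fixed $\ep>0$, the
\emph{bulk} is $\hat\Sigma=\{x\in\Sigma:\dist(x,\partial\Sigma)\ge\ep\}$.

\subsection{Goal of the paper}
A local law asserts that the electric field generated by
$\sum_i\delta_{x_i}-N\mu_V$ has, in each cube of the bulk, an energy at most
proportional to the volume of the cube. For energy minimizers, estimates of this
type originate in the work of Alberti, Choksi and Otto \cite{ACO09}. Riesz
minimizers were treated in \cite{PRN18}, under a decay hypothesis on the field.
At positive temperature, local laws were obtained for the planar Coulomb gas in
\cite{Leb17,BBNY17}, for Coulomb gases in any dimension $d\ge2$ in \cite{AS21},
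and for the one-dimensional log gas in \cite{Pei24}. On the circle, convexity
leads to optimal rigidity estimates for Riesz gases \cite{Bou21}.

The whole range $d-2<s<d$ was settled by Peilen and Serfaty
\cite[Theorem~1]{PeS25}, and theirs is the only proof known to us. It compares
Neumann partition functions through a screening construction in $\R^{d+1}$. The
screening errors are estimated by fluctuation bounds at larger scales. These
bounds come from commutator estimates and a transport map, whose construction
involves a degenerate elliptic equation and the regularity theory of the
fractional obstacle problem.

Our goal is to prove that theorem with none of these tools. The fluctuation bound
and the central limit theorem \cite[Theorems~2 and~3]{PeS25} are neither used nor
reproved here.

\subsection{Assumptions}
We assume the following.
\begin{itemize}
\item[\textbf{H1}] (Bounded density): $\mu_V$ has a density, bounded by a
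constant $\Lambda$.
\item[\textbf{H2}] (Positivity in the bulk): $\mu_V\ge m>0$ on
$\{x\in\Sigma:\dist(x,\partial\Sigma)\ge\ep/2\}$.
\item[\textbf{H3}] (Confinement): $\int_{\R^d}e^{-\theta_0\zeta_V}<\infty$ for
some $\theta_0>0$.
\end{itemize}
These follow from the assumptions A1--A6 of \cite{PeS25}. Indeed, A4 makes
$\mu_V$ comparable to $\dist(\cdot,\partial\Sigma)^{1-\alpha}$ in $\Sigma$, which
gives H1 and H2. Under A5, $V$ is $C^1$ and $|\nabla V|\ge c>0$ outside a ball
$B_R$. Given $x$, a minimum point of $V+\frac c2|\cdot-x|$ has
$|\nabla V|\le\frac c2$ and thus lies in $B_R$. Hence
$V(x)\ge\inf V+\frac c2(|x|-R)$, and H3 follows because $\g*\mu_V=o(|x|)$ at
infinity.

\subsection{Main result}
We write $z=(x,y)$ for points of $\R^d\times\R$, identify $\R^d$ with
$\{y=0\}$, and extend $\g$ radially to $\R^{d+1}$. For $\eta>0$ let
\[
\g_\eta=\min(\g,\g(\eta)),\qquad \f_\eta=\g-\g_\eta\ge 0 .
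\]
The local energy of \cite{PeS25} in a cube $\square_\ell\subset\R^d$ of side
$\ell$ is
\begin{equation}\label{defF}
\Floc=\int_{\square_\ell\times[-\ell,\ell]}|y|^\gamma|\nabla h_{N,\rr}|^2,
\qquad h_{N,\rr}=\sum_{i=1}^N\g_{\rr_i}(\cdot-x_i)-N\g*\mu_V,
\end{equation}
where $\rr_i=\frac14\min(\min_{j\ne i}|x_i-x_j|,N^{-1/d})$. We let
$I_\Omega=\{i:x_i\in\Omega\}$. The constants $C$, and those implicit in
$\lesssim$ and $O(\cdot)$, depend only on $d,s,V,\ep$.

\begin{theo}[Local laws]\label{main}
Assume {\rm H1--H3}. There is $C\ge4$, depending only on $d,s,V,\ep$, with the
following property. Let $N\ge1$, $\beta>0$, and set
\[
t_\beta=\max(1,\beta^{-1}),\qquad \rho_\beta=C\,t_\beta^{1/(d-s)} .
\]
For every $\ell\ge\rho_\beta N^{-1/d}$ and every cube
$\square_\ell\subset\hat\Sigma$,
\begin{align}
\PP\big(\Floc>Ct\,\ell^dN^{1+\frac sd}\big)&\le2e^{-\beta tN\ell^d}
\qquad\text{for all }t\ge t_\beta,\label{law1}\\
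\PP\big(\#I_{\square_\ell}>CN\ell^d\big)&\le2e^{-\beta t_\beta N\ell^d}.\label{law2}
\end{align}
\end{theo}

The case $t=t_\beta$ gives \cite[Theorem~1]{PeS25}: outside an event of
probability at most $4e^{-\beta N\ell^d}$ we have
$\Floc\le\mathcal C_\beta\ell^dN^{1+s/d}$ and
$\#I_{\square_\ell}\le\mathcal C_\beta N\ell^d$, where
$\mathcal C_\beta=Ct_\beta$ and $\rho_\beta$ do not depend on $\beta$ for
$\beta\ge1$. Here $\Sigma$ may be disconnected and may have an irregular
boundary. Moreover, integrating \eqref{law1} in $t$ gives
\[
\EE\exp\Big(\frac{\beta}{2C}N^{-\frac sd}\,\Floc\Big)
\le3\exp\Big(\frac12\max(1,\beta)N\ell^d\Big).
\]
Such exponential moment bounds were known for Coulomb gases \cite{AS21}, but are
not obtained in \cite{PeS25}.

\subsection{The rounding method}
Give each particle in a cube a weight $q_i\in[0,1]$, and replace the missing
mass by a bounded density. Since self-interactions are excluded, the energy is
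affine in each weight. Where $\g\ge0$, it is concave along a transfer of weight
between two sites. The weights can therefore be pushed to $0$ or $1$, two at a
time, without raising the energy. When $s\le0$, always choosing two nearby sites
keeps the total cost of the order of the number of sites. Resampling the
particles of the cube costs an entropy of the same order. Consequently, a typical
configuration almost minimizes the energy among all these \emph{fractional}
competitors.

The transfer of weights is the pipage rounding of Ageev and Sviridenko
\cite{AgS04}, and the relaxation is a classical analogue of Lieb's variational
principle in Hartree--Fock theory \cite{Lie81}. For Coulomb gases, conditioning
on the particles outside a region is used in \cite{BBNY17}, and resampling
combined with Jensen's inequality is the basis of \cite{Tho24}.

\subsection{Rest of the proof and plan of the paper}
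Fractional competitors allow us to multiply the charge by a smooth cutoff, and
this takes the place of screening. What remains is deterministic, and follows the
Caccioppoli--Campanato scheme of elliptic regularity \cite{Gia83}. In microscopic
units, it goes as follows.
\begin{itemize}
\item One competitor shows that the energy at scale $L$ is controlled by the
oscillation of the potential in a box of $\R^{d+1}$, and also that the potential
is nearly constant on $\{y=0\}$.
\item An energy of order $L^d$ corresponds to an oscillation of order $L^\alpha$.
A potential which is constant on $\{y=0\}$ has an oscillation scaling like
$L^{2\alpha}$. We thus gain a factor $K^{-\alpha}$ from scale $KL$ to scale $L$.
\item As in \cite{ACO09,Leb17,AS21,PeS25}, we start at the macroscale and iterate
downwards.
\end{itemize}
Section~\ref{sec:electric} sets up the electric formulation.
Section~\ref{sec:round} contains the rounding and the probabilistic estimates.
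Section~\ref{sec:boot} carries out the iteration and proves Theorem~\ref{main}.

\section{Splitting and the electric formulation}\label{sec:electric}

\subsection{Blowup and fractional competitors}
From now on, lengths are multiplied by $N^{1/d}$, and $x_i$ denotes the rescaled
positions, which we may assume distinct. Let
\[
\mu(x)=\mu_V(N^{-1/d}x),\qquad\zeta(x)=N^{1-s/d}\zeta_V(N^{-1/d}x).
\]
Then $\int\mu=N$, $\mu\le\Lambda$, $\zeta\ge0$, and $\zeta=0$ on the support of
$\mu$. Substituting $V=\zeta_V-\g*\mu_V+c_V$ in \eqref{gibbs}, the law of $X$
becomes $Z^{-1}e^{-\beta H(X)}dX$, where
\[
H(X)=\frac12\sum_{i\ne j}\g(x_i-x_j)+\sum_i(\zeta-\g*\mu)(x_i)
+\frac12\int\g*\mu\,d\mu .
\]

\begin{defi}
Let $Q\subset\R^d$ be a cube with $|Q|\ge1$. A \emph{competitor for $X$ in $Q$}
is a pair $(q,\lambda)$, where $q\in[0,1]^N$ and $\lambda$ is a density on
$\R^d$, such that
\[
q_i=1\ \text{ if }x_i\notin Q,\qquad0\le\lambda\le2\mu\indic_Q,\qquad
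\sum_iq_i+\int\lambda=N .
\]
Writing $\nu=\mu-\lambda$, its energy is
\[
H(X;q,\lambda)=\frac12\sum_{i\ne j}q_iq_j\g(x_i-x_j)+\sum_iq_i(\zeta-\g*\nu)(x_i)
+\frac12\int\g*\nu\,d\nu .
\]
\end{defi}
The trivial competitor $q\equiv1$, $\lambda=0$ has energy $H(X)$.

\subsection{Electric formulation}
We use the extension of \cite{CS07} and the smearing of charges of \cite{PS17};
see also \cite[Chap.~4]{Ser24}. Let $\mathsf c=\int_{\mathbb S^d}|y|^\gamma$, so
that $-\dv(|y|^\gamma\nabla\g)=\mathsf c\,\delta_0$ in $\R^{d+1}$, and let
$d\omega=\mathsf c^{-1}|y|^\gamma dz$. Denote by $\Vc$ the space of continuous
functions on $\R^{d+1}$ with gradient in $L^2_{\rm loc}(\omega)$. We say that
$h\in\Vc$ has \emph{charge} $\sigma$ if
\[
\int\nabla h\cdot\nabla v\,d\omega=\int v\,d\sigma
\qquad\text{for all compactly supported }v\in\Vc .
\]
For $x\in\R^d$, the charge of $\g_\eta(\cdot-x)$ is the probability measure
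$\delta_x^{(\eta)}$ on the sphere $\partial B(x,\eta)\subset\R^{d+1}$ with
density proportional to $|y|^\gamma$. If $\nu$ is a bounded, compactly supported
density on $\R^d$, then $\g*\nu$ has charge $\nu$. Finite linear combinations of
such functions will be called \emph{potentials}.

We need two forms of Green's formula. A potential of total charge zero is
$O(|z|^{-s-1})$ at infinity, with gradient $O(|z|^{-s-2})$. For two such
potentials $h,h'$, with charges $\sigma,\sigma'$, it follows that
\begin{equation}\label{green1}
\int\nabla h\cdot\nabla h'\,d\omega=\int h\,d\sigma' .
\end{equation}
For any potential $h$ with charge $\sigma$ and any $x\in\R^d$, testing with
$(\g_\eta-\g_1)(\cdot-x)$ and letting $\eta\to0$ gives
\begin{equation}\label{green2}
h(x)-\int h\,d\delta_x^{(1)}=\int\f_1(\cdot-x)\,d\sigma .
\end{equation}

We smear every particle at radius $1$. Set
\[
\bar\delta_i=\delta^{(1)}_{x_i},\qquad\xi=\sum_i\bar\delta_i,\qquad
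u=\sum_i\g_1(\cdot-x_i)-\g*\mu,
\]
so that $u$ has charge $\xi-\mu$. The part of the interaction lost by smearing is
\begin{equation}\label{defw}
w_{ij}:=\g(x_i-x_j)-\int\g_1(\cdot-x_j)\,d\bar\delta_i\ \ge\ \f_1(x_i-x_j)\ \ge\ 0
\qquad(i\neq j),
\end{equation}
where the inequality comes from \eqref{green2} with $h=\g_1(\cdot-x_j)$.

\begin{lem}\label{lem:electric}
Let $(q,\lambda)$ be a competitor, $\nu=\mu-\lambda$ and
$u_{q,\lambda}=\sum_iq_i\g_1(\cdot-x_i)-\g*\nu$. Then
\begin{equation}\label{electric}
H(X;q,\lambda)=\frac12\int|\nabla u_{q,\lambda}|^2d\omega
+\frac12\sum_{i\ne j}q_iq_jw_{ij}+\sum_iq_i\zeta(x_i)-\sum_ie_i,
\end{equation}
where $e_i=\frac12\g(1)q_i^2+q_i\,\f_1*\nu(x_i)$. We have $|e_i|\lesssim1$, and
$e_i$ does not depend on the competitor if $\dist(x_i,Q)>1$.
\end{lem}

\begin{proof}
By \eqref{green2}, $\int\g*\nu\,d\bar\delta_i=\g_1*\nu(x_i)$. Hence \eqref{green1}
gives
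\[
\int|\nabla u_{q,\lambda}|^2d\omega=\sum_{i\ne j}q_iq_j\big(\g(x_i-x_j)-w_{ij}\big)
+\g(1)\sum_iq_i^2-2\sum_iq_i\,\g_1*\nu(x_i)+\int\g*\nu\,d\nu,
\]
which is \eqref{electric}. The other claims hold because $|\nu|\le\Lambda$ and
$\f_1$ is integrable on $\R^d$ and supported in the unit ball.
\end{proof}

\subsection{Local energies}
Let $Q_L=[-L,L]^d$ and $\hQ_L=[-L,L]^{d+1}$. For $L\in(0,\infty]$, define
\[
n(L)=\#I_{Q_L},\qquad D(L)=\int_{\hQ_L}|\nabla u|^2d\omega,\qquad
W(L)=\sum_{i\in I_{Q_L}}\sum_{j\ne i}w_{ij},\qquad\En=D+W .
\]
These are nonnegative and nondecreasing in $L$. The blown-up version of
$h_{N,\rr}$ is $h_\rr=\sum_i\g_{\rr_i}(\cdot-x_i)-\g*\mu$, where now
$\rr_i=\frac14\min(\min_{j\ne i}|x_i-x_j|,1)$.

\begin{lem}[Change of truncation]\label{lem:trunc}
We have $\int_{\hQ_L}|\nabla h_\rr|^2d\omega\lesssim\En(L+1)+n(L+1)$.
\end{lem}

\begin{proof}
In $\hQ_L$ we have $h_\rr=u+\sum_{i\in I_{Q_{L+1}}}v_i$, where
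$v_i=(\g_{\rr_i}-\g_1)(\cdot-x_i)$. Since $0\le v_i\le\f_1(\cdot-x_i)$ and $v_j$
has charge $\delta_{x_j}^{(\rr_j)}-\bar\delta_j$,
\[
\int\nabla v_i\cdot\nabla v_j\,d\omega\le\int\f_1(\cdot-x_i)\,d\delta^{(\rr_j)}_{x_j}.
\]
If $i\ne j$, by \eqref{green2} the right side equals
$\g_{\rr_j}(x_i-x_j)-\int\g_{\rr_j}(\cdot-x_j)\,d\bar\delta_i$. This is at most
$w_{ij}$, because $\g_1\le\g_{\rr_j}\le\g$. If $i=j$, it equals
$\f_1(\rr_i)=4^s\f_1(4\rr_i)+\f_1(\frac14)$, which is
$\lesssim1+\sum_{k\ne i}w_{ik}$ by \eqref{defw}. It remains to sum over $i$ and
$j$.
\end{proof}

We also record three standard inequalities. For $v\in\Vc$, write
\[
|v|_L=\Big(\int_{\hQ_L}|v|^2d\omega\Big)^{1/2},\qquad
\|v\|_L=|\nabla v|_L+L^{-1}|v|_L,\qquad
\langle v\rangle_L=L^{-d-2}\int_{\hQ_L}|y|\,|v|\,dz .
\]
Note that $\|1\|_L$ is a constant multiple of $L^{s/2}$.

\begin{lem}\label{lem:sob}
For $v\in\Vc$, $L>0$ and $\theta>0$, with $C_\theta$ depending only on
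$d,s,\theta$,
\begin{align}
\min_{c\in\R}\|v-c\|_L&\lesssim|\nabla v|_L,\label{poincare}\\
L^{-d}\int_{Q_L}|v|\,dx+\langle v\rangle_L&\lesssim L^{-s/2}\|v\|_L,\label{trace}\\
L^{-1}|v|_L&\le\theta|\nabla v|_L+C_\theta L^{s/2}\langle v\rangle_L .\label{ehrling}
\end{align}
\end{lem}

\begin{proof}
By scaling we may take $L=1$. On any interval $J$ we have
$\int_J|y|^\gamma\int_J|y|^{-\gamma}\lesssim|J|^2$. By Cauchy--Schwarz, this gives
the Poincar\'e inequality for $|y|^\gamma dy$ on $J$, with constant $C|J|$. By
tensorization, it holds for $\omega$ on every coordinate cube of side $r$, with
constant $Cr$ (a special case of \cite{FKS82}). This proves \eqref{poincare}.

Applied to a fine subdivision of $\hQ_1$, the same inequality shows that the
embedding $H^1(\hQ_1,\omega)\subset L^2(\hQ_1,\omega)$ is a norm limit of finite
rank maps, hence compact. As $\langle\cdot\rangle_1$ is a continuous norm on
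$L^2(\hQ_1,\omega)$, Ehrling's lemma gives \eqref{ehrling}. Finally,
$\|v\|_{W^{1,1}(\hQ_1)}\lesssim\|v\|_1$ by Cauchy--Schwarz, so \eqref{trace}
follows from the trace theorem in $W^{1,1}$.
\end{proof}

\section{Rounding and almost minimality}\label{sec:round}

\subsection{Rounding a competitor}
Given a cube $Q$ and $I\subset I_Q$, let $Z_I(X)$ be the integral of
$e^{-\beta H}$ over $(x_i)_{i\in I}\in Q^I$, the other particles being kept in
place. In particular $Z_\emptyset(X)=e^{-\beta H(X)}$.

\begin{lem}[Rounding]\label{lem:round}
For every competitor $(q,\lambda)$ for $X$ in $Q$, there is a set
$I\subset I_Q$, containing all $i$ with $q_i=0$, such that
\[
Z_I(X)\ge|I|!\,\exp\Big(-\beta H(X;q,\lambda)-C(1+\beta)(\#I_Q+|Q|)\Big).
\]
\end{lem}

\begin{proof}
\step{Step 1: Sites and weights.}
Partition $Q$ into $O(|Q|)$ cells $C_a$ of diameter at most $1$ and volume at most
$1/(2\Lambda)$. Let $q_a=\int_{C_a}\lambda\le1$, discard the cells with $q_a=0$,
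and set $\pi_a=\lambda\indic_{C_a}/q_a$. For a particle, set $\pi_i=\delta_{x_i}$.
A \emph{site} is a cell or a particle; each site $a$ thus carries a weight $q_a$
and a probability measure $\pi_a$. Let
$G_{ab}=\iint\g(x-x')\,d\pi_a(x)\,d\pi_b(x')$. For a vector $p$ indexed by the
sites, define
\[
\Psi(p)=\frac12\sum_{a\ne b}G_{ab}p_ap_b+\sum_ap_a\int(\zeta-\g*\mu)\,d\pi_a
+\frac12\int\g*\mu\,d\mu+\frac1\beta\sum_{\text{cells}}p_a\log\frac{2\Lambda}{q_a}.
\]
Since $\zeta\lambda=0$, and $G_{aa}\ge\g(1)$ for each cell,
\begin{equation}\label{psi1}
\Psi(q)=H(X;q,\lambda)+\sum_{\text{cells}}
\Big(\frac{q_a}\beta\log\frac{2\Lambda}{q_a}-\frac12q_a^2G_{aa}\Big)
\le H(X;q,\lambda)+C(1+\beta^{-1})|Q| .
\end{equation}

\step{Step 2: Making the weights integer.}
Start from $p=q$, and let $k$ be the number of weights lying in $(0,1)$. The
corresponding sites are in $Q$. Since $\sum_ap_a=N$, we have $k\ne1$. If $k\ge2$,
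by the pigeonhole principle two of these sites, $a$ and $b$, are at distance
$\lesssim(|Q|/k)^{1/d}$. With $\kappa=\max(\frac12,-s)<1$ we have
$-\g(x)\lesssim1+|x|^\kappa$, and therefore
\[
-G_{ab}\le C\big(1+(|Q|/k)^\kappa\big).
\]
Replacing $(p_a,p_b)$ by $(p_a+r,p_b-r)$ changes $\Psi$ by $rB-r^2G_{ab}$, for
some $B\in\R$. Choose the sign of $r$ so that $rB\le0$, and increase $|r|$ until
one of the two weights reaches $0$ or $1$. Then $|r|\le1$, so $\Psi$ increases by
at most $C(1+(|Q|/k)^\kappa)$, while $k$ strictly decreases.

Initially $k\le k_0:=\#I_Q+C|Q|$. Repeating the operation, we reach a vector $p$
with entries in $\{0,1\}$ and sum $N$ such that
\begin{equation}\label{psi2}
\Psi(p)-\Psi(q)\le C\sum_{k=1}^{k_0}\big(1+(|Q|/k)^\kappa\big)
\lesssim k_0+|Q|^\kappa k_0^{1-\kappa}\lesssim\#I_Q+|Q| .
\end{equation}
Weights that were initially $0$ or $1$ have not been changed.

\step{Step 3: Sampling.}
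Let $I$ be the set of particles with $p_i=0$, and $S$ the set of cells with
$p_a=1$. Then $|S|=|I|$. Given a bijection $\varphi:I\to S$, draw the $x_i$,
$i\in I$, independently with laws $\pi_{\varphi(i)}$. Their joint density is at
most $\prod_{a\in S}2\Lambda/q_a$, and the mean of $H$ is $\Psi(p)$ without its
last term. By Jensen's inequality, the integral of $e^{-\beta H}$ over
$\prod_{i\in I}C_{\varphi(i)}$ is thus at least $e^{-\beta\Psi(p)}$. These $|I|!$
product sets are disjoint, so $Z_I(X)\ge|I|!\,e^{-\beta\Psi(p)}$. We conclude by
\eqref{psi1} and \eqref{psi2}.
\end{proof}

\subsection{Probabilistic consequences}

\begin{prop}[Almost minimality]\label{prop:min}
Let $Q$ be a cube with $|Q|\ge1$, and let $t\ge t_\beta$. There is an event
$\Ac_t(Q)$, of probability at least $1-e^{-\beta t|Q|}$, on which all competitors
$(q,\lambda)$ for $X$ in $Q$ satisfy
\begin{equation}\label{almostmin}
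H(X)\le H(X;q,\lambda)+Ct\,(\#I_Q+|Q|).
\end{equation}
\end{prop}

\begin{proof}
Let
\[
T(X)=2^{-\#I_Q}\sum_{I\subset I_Q}|Q|^{-|I|}\,e^{\beta H(X)}Z_I(X).
\]
For fixed sets $I\subset J$, Fubini's theorem gives
$\int_{\{I_Q=J\}}Z_I\,dX=|Q|^{|I|}\int_{\{I_Q=J\}}e^{-\beta H}dX$. Summing over
$I$ and $J$, we find $\EE\,T=1$. By Markov's inequality,
$\Ac_t(Q)=\{T\le e^{\beta t|Q|}\}$ has the required probability. On this event,
\[
e^{\beta H(X)}Z_I(X)\le2^{\#I_Q}|Q|^{|I|}e^{\beta t|Q|}
\qquad\text{for every }I\subset I_Q .
\]
Take the set $I$ given by Lemma~\ref{lem:round}, and use
$|Q|^{|I|}\le|I|!\,e^{|Q|}$ and $1+\beta\le2\beta t$.
\end{proof}

The next bound is well known (cf.\ \cite[Chap.~5]{Ser24}). It also follows at once
from the rounding lemma.

\begin{lem}[Macroscopic law]\label{lem:macro}
If $\beta N^{1-s/d}\ge\theta_0$, then
$\PP(\En(\infty)>Ct_\beta N+2r)\le e^{-\beta r}$ for all $r\ge0$.
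\end{lem}

\begin{proof}
Take a cube $Q$ containing the support of $\mu$, with $1\le|Q|\lesssim N$, and any
$X\in Q^N$. The competitor $(0,\mu)$ has energy zero, so Lemma~\ref{lem:round}
gives $Z\ge N!\,e^{-C(1+\beta)N}$. By \eqref{electric},
$H\ge\frac12\En(\infty)+\sum_i\zeta(x_i)-CN$. By H3,
$\int e^{-\beta\zeta}\le N\int e^{-\theta_0\zeta_V}\lesssim N$. Therefore
\[
\EE\,e^{\beta\En(\infty)/2}\le e^{C(1+\beta)N}\frac{(CN)^N}{N!}\le e^{C'(1+\beta)N},
\]
and Markov's inequality applies.
\end{proof}

\section{Main bootstrap}\label{sec:boot}

Place the origin at the center of the cube $\square_\ell$ of Theorem~\ref{main}.
By H2,
\[
\mu\ge m\quad\text{in }Q_{R_N},\qquad R_N:=\frac{\ep N^{1/d}}{2\sqrt d}.
\]
Fix $t\ge t_\beta$ and a small parameter $\delta\in(0,\frac12]$, and set
\[
M=\delta^{-4}t .
\]
Until $\delta$ and the ratio $K$ below are chosen, implicit constants do not
depend on them. Given $X$, we say that a scale $L\le R_N$ is \emph{good} if
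\begin{equation}\label{good}
L^\alpha\ge\delta^{-2}\sqrt M,\qquad X\in\Ac_t(Q_{2L}),\qquad D(4L)\le M(4L)^d .
\end{equation}

\begin{prop}\label{prop:boot}
There are a power $K\ge4$ of $4$ and $\delta_0>0$, depending only on $d,s,V,\ep$,
such that the following holds for $\delta\le\delta_0$. If $L$ and $KL$ are good,
then $\En(L)\le ML^d$.
\end{prop}

The proof is deterministic and occupies the next three subsections.

\subsection{The Caccioppoli inequality}
We first bound the amount of charge in a box. The hypotheses of the next lemma
follow from the first and third conditions in \eqref{good}.

\begin{lem}\label{lem:count}
If $L\ge2$ and $D(4L)\le4^dL^{2d-s}$, then $n(2L+1)\lesssim L^d$ and
\begin{equation}\label{count}
\int_{\hQ_{3L}}|v|\,d\xi\lesssim L^{d-s/2}\|v\|_{4L}\qquad\text{for all }v\in\Vc .
\end{equation}
\end{lem}

\begin{proof}
Let $0\le\psi\le1$ equal $1$ in $\hQ_{3L}$ and vanish outside $\hQ_{4L}$, with
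$|\nabla\psi|\lesssim1/L$. Since $u$ has charge $\xi-\mu$, \eqref{trace} gives
\[
\int\psi|v|\,d\xi=\int\nabla(\psi|v|)\cdot\nabla u\,d\omega+\int\psi|v|\,d\mu
\lesssim\big(D(4L)^{1/2}+L^{d-s/2}\big)\|v\|_{4L}.
\]
This proves \eqref{count}. Taking $v=1$ yields
$n(2L+1)\le\xi(\hQ_{3L})\lesssim L^d$.
\end{proof}

Let $u_L=\mu(Q_L)^{-1}\int_{Q_L}u\,d\mu$. If $L\le R_N$, then for every constant
$c$,
\begin{equation}\label{mean}
|u_L-c|\lesssim L^{-d}\int_{Q_L}|u-c|\,dx\lesssim L^{-s/2}\|u-c\|_{4L}.
\end{equation}
Together with \eqref{poincare}, this shows that at a good scale
\begin{equation}\label{apriori}
\|u-u_L\|_{4L}\lesssim\sqrt{ML^d}.
\end{equation}

\begin{prop}[Caccioppoli inequality and flatness]\label{prop:cacc}
If $\delta$ is small enough and $L$ is good, then, with $A=\sqrt{ML^d}$,
\begin{align}
\En(L)&\lesssim AL^{-1}|u-u_L|_{2L}+\delta A^2,\label{cacc}\\
L^{-d}\int_{Q_L}|u-u_L|\,dx&\lesssim\delta\sqrt M\,L^\alpha .\label{flat}
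\end{align}
\end{prop}

\begin{proof}
Write $\tilde u=u-u_L$.

\step{Step 1: Cutting off the charge.}
Let $0\le\chi\le1$ equal $1$ in $\hQ_L$ and vanish outside $\hQ_{2L}$, with
$|\nabla\chi|\lesssim1/L$, and set
\[
\sigma_0=\sum_i\chi(x_i)\bar\delta_i-\chi\mu .
\]
On the support of $\bar\delta_i$ we have $|\chi(x_i)-\chi|\lesssim1/L$. Hence
$|\sigma_0-\chi(\xi-\mu)|\lesssim L^{-1}\indic_{\hQ_{3L}}\xi$ as measures. Since
$\alpha<1$, we have $L^{d-s/2-1}\le L^{d/2}\le\delta A$. Thus \eqref{count} gives,
for $v\in\Vc$,
\begin{equation}\label{sigma0}
\Big|\int v\,d\sigma_0-\int\nabla(\chi v)\cdot\nabla u\,d\omega\Big|
\lesssim\delta A\|v\|_{4L},
\qquad\text{and so}\qquad
\Big|\int v\,d\sigma_0\Big|\lesssim A\|v\|_{4L}.
\end{equation}

\step{Step 2: The competitor.}
We remove a small fraction of $\sigma_0$, and at the same time move some mass from
$\{\tilde u>0\}$ to $\{\tilde u<0\}$. Let
\[
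\tau=\delta^{-1}AL^{s/2-d}=\delta^{-1}\sqrt M\,L^{-\alpha}\le\delta,\qquad
\phi=(a-\tau\sgn\tilde u)\indic_{Q_L},\qquad\sigma=\sigma_0-\phi\mu,
\]
where the constant $a$ is chosen so that $\sigma$ has total mass zero. By
\eqref{sigma0} with $v=1$,
\[
|a|\le\tau+\frac{|\int d\sigma_0|}{\mu(Q_L)}\lesssim\tau+AL^{s/2-d}\lesssim\tau .
\]
So $|\phi|\le C\tau\le1$ if $\delta$ is small. As $\chi=1$ in $Q_L$, it follows
that
\[
q_i=1-\delta^3\chi(x_i),\qquad\lambda=\delta^3(\chi+\phi)\mu
\]
define a competitor for $X$ in $Q_{2L}$. Its potential is
$u_{q,\lambda}=u-\delta^3h$, where
$h=\sum_i\chi(x_i)\g_1(\cdot-x_i)-\g*((\chi+\phi)\mu)$ has charge $\sigma$.

By \eqref{sigma0} and \eqref{trace},
$|\int v\,d\sigma|\lesssim(A+\tau L^{d-s/2})\|v\|_{4L}\lesssim\delta^{-1}A\|v\|_{4L}$.
Take $v=h-c$, with $c$ optimal in \eqref{poincare}. Since $\sigma$ has mass zero,
\eqref{green1} gives
\begin{equation}\label{hsigma}
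\int|\nabla h|^2d\omega=\int(h-c)\,d\sigma\lesssim\delta^{-1}A\,|\nabla h|_{4L},
\qquad\text{hence}\qquad\int|\nabla h|^2d\omega\lesssim\delta^{-2}A^2 .
\end{equation}

\step{Step 3: Comparison of energies.}
Subtract \eqref{electric} for $(q,\lambda)$ from the same identity for the trivial
competitor. Using \eqref{green1}, $w_{ij}\ge0$, $\zeta\ge0$ and
$1-q_iq_j\ge\delta^3\chi(x_i)$, we obtain
\[
H(X)-H(X;q,\lambda)\ge\delta^3\int u\,d\sigma-\frac{\delta^6}2\int|\nabla h|^2d\omega
+\frac{\delta^3}2W(L)-Cn(2L+1).
\]
By Lemma~\ref{lem:count} and \eqref{almostmin}, both $n(2L+1)$ and the left side
are at most $CtL^d=C\delta^4A^2$. With \eqref{hsigma}, this gives
\begin{equation}\label{EulerLagrange}
\int u\,d\sigma+\frac12W(L)\le C\delta A^2 .
\end{equation}
Since $\int d\sigma=0$ and $\int_{Q_L}\tilde u\,d\mu=0$,
\[
\int u\,d\sigma=\int\tilde u\,d\sigma_0+\tau\int_{Q_L}|\tilde u|\,d\mu .
\]
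By \eqref{sigma0} and \eqref{apriori},
\[
\int\tilde u\,d\sigma_0\ge\int\big(\chi|\nabla u|^2+\tilde u\,\nabla\chi\cdot\nabla u\big)
\,d\omega-C\delta A^2\ge D(L)-CAL^{-1}|\tilde u|_{2L}-C\delta A^2 .
\]
Inserting these two relations in \eqref{EulerLagrange}, we arrive at
\[
D(L)+\frac12W(L)+\tau m\int_{Q_L}|\tilde u|\,dx\lesssim AL^{-1}|\tilde u|_{2L}+\delta A^2 .
\]
This contains \eqref{cacc}. The right side is $\lesssim A^2$ by \eqref{apriori},
and $A^2/\tau=\delta\sqrt M\,L^{d+\alpha}$, so \eqref{flat} follows as well.
\end{proof}

\subsection{Decay of the oscillation}
The next lemma carries flatness from $\{y=0\}$ into the extended space, and holds
for every configuration. It combines Kato's inequality \cite{Kat72} with a
classical fact \cite{Wei53}: on $|y|^{2\alpha}$ times a radial function, our
operator acts like a Laplacian in dimension $d+2+2\alpha$.

\begin{lem}\label{lem:decay}
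Let $L>0$, $K\ge4\sqrt{d+1}$ and $R=KL$. For every $c\in\R$,
\[
\langle u-c\rangle_{2L}\lesssim K^{-2\alpha}\langle u-c\rangle_R
+L^{-d}\Big(\int_{Q_R}|u-c|\,dx+n(R+1)\Big).
\]
\end{lem}

\begin{proof}
Let $b=d+2\alpha$ and $r=|z|$. Take a smooth $0\le\psi\le1$, equal to $1$ on
$[0,\frac12]$ and to $0$ on $[1,\infty)$, and set
\[
\Phi=\psi(r/R)\,(r^2+L^2)^{-b/2},\qquad\Gamma=|y|^{2\alpha}\Phi\in\Vc .
\]
Since $\gamma=1-2\alpha$, we have
$|y|^\gamma\nabla\Gamma=2\alpha\sgn(y)\Phi\,e_y+|y|\nabla\Phi$. Therefore
\begin{equation}\label{barrier}
\dv(|y|^\gamma\nabla\Gamma)=|y|\,\mathcal L\Phi+4\alpha\Phi\,\delta_{\{y=0\}},
\qquad\mathcal L=\partial_r^2+\frac{b+1}r\partial_r .
\end{equation}
In the ball $B_{R/2}$, which contains $\hQ_{2L}$, we compute
$-\mathcal L\Phi=b(b+2)L^2(r^2+L^2)^{-b/2-2}$. In $B_R\setminus B_{R/2}$ we have
$|\mathcal L\Phi|\lesssim R^{-b-2}$. Hence
\begin{equation}\label{LPhi}
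-\mathcal L\Phi\ge C^{-1}L^{-b-2}\indic_{\hQ_{2L}}-CR^{-b-2}\indic_{\hQ_R},
\qquad0\le\Phi\le L^{-b}\indic_{\hQ_R}.
\end{equation}

For $\eta>0$ let $j(v)=\sqrt{v^2+\eta^2}$, and test the equation of $u$ with
$\Gamma\,j'(u-c)$. The function $\Gamma$ vanishes on $\{y=0\}$, which carries
$\mu$, and $|y|\le1$ on the support of $\xi$. Since $j''\ge0$ and $|j'|\le1$, we
get
\[
\int\nabla\big(j(u-c)\big)\cdot\nabla\Gamma\,d\omega\le\int\Gamma\,d\xi\le L^{-b}n(R+1).
\]
Integrate by parts using \eqref{barrier}, and let $\eta\to0$. This gives
\[
\int_{\R^{d+1}}|y|\,|u-c|\,(-\mathcal L\Phi)\,dz
\le4\alpha\int_{\R^d}|u-c|\,\Phi\,dx+\mathsf c\,L^{-b}n(R+1).
\]
Insert \eqref{LPhi} and multiply by $L^{2\alpha}$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:boot}}
Let $K\ge4\sqrt{d+1}$ and $R=KL$. Since $R$ is good, \eqref{trace} and
\eqref{apriori} give
\[
\langle u-u_R\rangle_R\lesssim\sqrt M\,R^\alpha=K^\alpha\sqrt M\,L^\alpha .
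\]
By \eqref{flat} and Lemma~\ref{lem:count} at scale $R$, and since
$\delta\sqrt M\,L^\alpha\ge1$,
\[
L^{-d}\Big(\int_{Q_R}|u-u_R|\,dx+n(R+1)\Big)\lesssim\delta K^{d+\alpha}\sqrt M\,L^\alpha .
\]
By \eqref{mean}, the same bound holds for $|u_L-u_R|$. Lemma~\ref{lem:decay} with
$c=u_R$ therefore yields
\[
\langle u-u_L\rangle_{2L}\lesssim\big(K^{-\alpha}+\delta K^{d+\alpha}\big)\sqrt M\,L^\alpha .
\]
We insert this in \eqref{ehrling} at scale $2L$, noting that
$L^{s/2}\sqrt M\,L^\alpha=A$ and $|\nabla u|_{2L}\lesssim A$. Then \eqref{cacc}
gives, for every $\theta>0$,
\[
\En(L)\le C\Big(\theta+C_\theta K^{-\alpha}+\delta\big(1+C_\theta K^{d+\alpha}\big)\Big)ML^d .
\]
Choose $\theta$ small, then $K$ a large power of $4$, then $\delta_0$ small. For
$\delta\le\delta_0$ the right side is at most $ML^d$. \qed

\subsection{Conclusion: proof of Theorem \ref{main}}
Let $L=\ell N^{1/d}\ge\rho_\beta$. Since $\ell\le\diam\Sigma$, we have
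$\beta N^{1-s/d}=\beta(L/\ell)^{d-s}\ge\theta_0$ if the constant in $\rho_\beta$ is
large enough. Thus Lemma~\ref{lem:macro} applies. By scaling,
\begin{equation}\label{scaling}
\Floc\le\mathsf c\,N^{s/d}\int_{\hQ_L}|\nabla h_\rr|^2d\omega,\qquad
\#I_{\square_\ell}\le n(L).
\end{equation}

\step{Step 1: Iteration.}
We claim that there is $C_*$, depending only on $d,s,V,\ep$, such that for all
$t\ge t_\beta$ and all $R$ with $R^{d-s}\ge C_*t$,
\begin{equation}\label{claim}
\int_{\hQ_R}|\nabla h_\rr|^2d\omega\lesssim tR^d\quad\text{and}\quad n(R)\lesssim R^d,
\quad\text{except with probability at most }2e^{-\beta tR^d}.
\end{equation}
Let $K$ be as in Proposition~\ref{prop:boot}, let $\delta\le\delta_0$, and set
$C_*=\delta^{-8}$. The scales $L_j=4^jR$, $j\ge0$, then satisfy the first condition
in \eqref{good}. Consider the event
\[
\mathcal G=\big\{\En(\infty)\le Ct_\beta N+2tR^d\big\}\cap\bigcap_{j\ge0}\Ac_t(Q_{2L_j}).
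\]
We have $|Q_{2L_j}|=L_{j+1}^d$ and $\beta tR^d\ge1$. By Lemma~\ref{lem:macro} and
Proposition~\ref{prop:min},
\[
\PP(\mathcal G^c)\le\sum_{j\ge0}e^{-\beta tL_j^d}\le2e^{-\beta tR^d}.
\]

Let us show by downward induction that on $\mathcal G$,
\[
\En(L_j)\le ML_j^d\qquad\text{for all }j\ge0 .
\]
If $KL_j>R_N$, then $N\lesssim K^dL_j^d$, so
$\En(L_j)\le\En(\infty)\le CK^dtL_j^d$. We now fix $\delta$ so small that
$CK^d\le\delta^{-4}$, which settles these values of $j$. If $KL_j\le R_N$, the
induction hypothesis at $4L_j$ and $4KL_j$ shows that $L_j$ and $KL_j$ are good, and
Proposition~\ref{prop:boot} gives the bound at $L_j$.

In particular $\En(4R)\le M(4R)^d\lesssim tR^d$ on $\mathcal G$.
Lemma~\ref{lem:count} gives $n(R+1)\lesssim R^d$, and Lemma~\ref{lem:trunc}
completes the proof of \eqref{claim}.

\step{Step 2: All values of $t$.}
Enlarging the constant in $\rho_\beta$, we have $L^{d-s}\ge C_*t_\beta$. In view of
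\eqref{scaling}, the claim with $R=L$ proves \eqref{law2}, and also \eqref{law1}
when $C_*t\le L^{d-s}$.

If $C_*t>L^{d-s}$, define $R$ and $t'$ by $R^{2d-s}=C_*tL^d$ and $t'=R^{d-s}/C_*$.
Then $R>L$, $t'\ge t_\beta$ and $t'R^d=tL^d$. Since $\hQ_L\subset\hQ_R$, the claim
for $(t',R)$ gives \eqref{law1}. \qed

\end{document}
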